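\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{main-cor}[maintheorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of Kan-type transitivity]
{A short proof of topological transitivity for Kan-type diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Xia's theorem on the topological transitivity of
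Kan-type diffeomorphisms of the thickened torus. It rests on a single limit,
computed by dominated convergence, and does not use partial hyperbolicity.
One further lemma removes the irrationality assumption and gives topological
mixing.
\end{abstract}

\maketitle

\section{Introduction}

Two skew-products written down by Kan \cite{Kan94} in 1994 show how far apart
the statistical and topological descriptions of a system can be. They are the
endomorphism
\begin{equation}\label{Ex-endo}
  (x,t)\mapsto\big(3x,\ t+\varepsilon\, t(1-t)\cos(2\pi x)\big)
\end{equation}
of $\mathbb{S}^1\times[0,1]$ and the diffeomorphism
\begin{equation}\label{Ex-diffeo}
  (x,y,t)\mapsto\big(3x+y,\ 2x+y,\ t+\varepsilon\, t(1-t)\cos(2\pi x)\big)
\end{equation}
of $\T^2\times[0,1]$, both with $\varepsilon=1/32$.

Statistically, each of these systems splits in two. Both boundary components
carry a physical measure, and the two basins are \emph{intermingled}: each
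meets every nonempty open set in positive volume.

Topologically, one asks whether the system is nevertheless in one piece.
A map $F$ is \emph{topologically transitive} if, given nonempty open sets $U$
and $V$, the set $F^m(U)$ meets $V$ for some $m\geqslant1$. It is
\emph{topologically mixing} if this happens for all large $m$. For
endomorphisms like \eqref{Ex-endo}, transitivity under additional hypotheses
is \cite[Proposition 11.2]{BDV05}, and robust mixing is due to Gan and Shi
\cite{GS19}.

The transitivity of \eqref{Ex-diffeo}, and of a class of partially hyperbolic
maps modelled on it, was proved by Xia \cite{Xia23}. His proof combines the
$C^1$ regularity of strong holonomies \cite{PSW97}, Sternberg's linearization
theorem and a lower bound for the overlap of two center intervals. Partial
hyperbolicity then shows that the overlap survives the passage to a nearby
fiber. Later, Li, Shi and Xia \cite{LSX25} characterized robust transitivity
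by a condition called boundary interconnection, which involves no arithmetic
assumption, and Li and Xia \cite{LX26} treated analytic systems with neutral
boundary points. Both papers continue to work with partial hyperbolicity and
strong holonomies.

Our purpose is to prove Xia's theorem without these tools. The class in
Definition~\ref{def:Kan} below is that of \cite{Xia23}, in any dimension and
with partial hyperbolicity dropped. So the following statement contains the
main theorem of \cite{Xia23}.

\begin{maintheorem}\label{thm-A}
Let $F(x,t)=(Ax,\phi_x(t))$ be a $C^2$ Kan-type diffeomorphism of
$\T^d\times[0,1]$, with distinguished fixed points $p,q$ of $A$. If
\[
  \frac{\ln\phi_p'(0)}{\ln\phi_q'(0)}\notin\mathbb{Q},
\]
then $F$ is topologically transitive.
\end{maintheorem}

The itinerary we use is the one in \cite{Xia23}. An orbit leaves $U$, descends
for $k$ steps over a neighborhood of $p$, crosses to $q$ close to the bottom
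boundary, and climbs for $l$ steps to reach $V$. The irrationality serves to
balance $k$ against $l$. The difference is that we write down the base orbit
exactly and compare heights by their ratios. Nothing has to be moved from one
fiber to another, so there is no overlap to estimate. All the analysis is in
Proposition~\ref{prop-limit}, a non-autonomous form of the classical Koenigs
limit $\lim f^k/f'(0)^k$, which we prove directly. The coordinate $t/(1-t)$
used there is a familiar one for such maps; see for instance \cite{BM08}.

The same computation shows how the final height depends on the place of the
crossing. Varying this place gives a stronger result.

\begin{maintheorem}\label{thm-B}
Every $C^2$ Kan-type diffeomorphism of $\T^d\times[0,1]$ is topologically
mixing.
\end{maintheorem}

Li and Xia \cite[Section 1]{LX26} report a gap in an earlier claimed proof of
mixing for Kan-type diffeomorphisms, and record the question as open.
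Theorem~\ref{thm-B} is proved in Section~\ref{sec-mix}, which is not needed
for Theorem~\ref{thm-A}.

\begin{main-cor}\label{cor-C}
For every $0<\varepsilon<1$, the diffeomorphism \eqref{Ex-diffeo} is
topologically mixing, and in particular topologically transitive.
\end{main-cor}

\begin{proof}[Proof of Corollary \ref{cor-C}]
The base matrix has determinant $1$ and trace $4$, so it is hyperbolic, and
the fiber derivative is at least $1-\varepsilon>0$. Over the fixed points
$p=(1/2,0)$ and $q=(0,0)$ the fiber maps are $t-\varepsilon t(1-t)$ and
$t+\varepsilon t(1-t)$. Hence Theorem~\ref{thm-B} applies. For
$\varepsilon=1/32$, transitivity already follows from Theorem~\ref{thm-A}, as
in \cite{Xia23}: for $k,l\geqslant1$ the odd number $31^k33^l$ differs from
$32^{k+l}$.
\end{proof}

\section{Preliminaries}\label{sec-pre}

We fix the class of maps, recall some linear algebra, and compute the limit on
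which the proof rests. Throughout, $M=\T^d\times[0,1]$, and $C$ denotes a
positive constant that may change from line to line.

\subsection{Kan-type diffeomorphisms}

An increasing diffeomorphism $\phi$ of $[0,1]$ is an \emph{NS-map} if
$\phi'(0)<1<\phi'(1)$ and $\phi(t)<t$ on $(0,1)$. It is an \emph{SN-map} if
its inverse is an NS-map.

\begin{defn}\label{def:Kan}
Let $A$ be a hyperbolic automorphism of $\T^d$ with fixed points $p,q$.
A $C^2$ map $F(x,t)=(Ax,\phi_x(t))$ of $M$ is a \emph{Kan-type diffeomorphism}
if
\begin{enumerate}
\item[($K_1$)] $\phi_x(0)=0$, $\phi_x(1)=1$ and $\phi_x'>0$ for all $x\in\T^d$;
\item[($K_2$)] the fiber maps over $p$ and $q$ are an NS-map and an SN-map,
respectively.
\end{enumerate}
\end{defn}

In \cite{Xia23} it is required in addition that
$\|A^{-1}\|^{-1}<\phi_x'<\|A\|$. We write
\[
  F^k(x,t)=(A^kx,\phi_x^k(t)),\qquad
  \alpha=\phi_p'(0)<1,\qquad \beta=\phi_q'(0)>1.
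\]
The inverse $F^{-1}(x,t)=\big(A^{-1}x,(\phi_{A^{-1}x})^{-1}(t)\big)$ is again
a Kan-type diffeomorphism, with $p$ and $q$ exchanged and with $\beta^{-1}$ in
the place of $\alpha$.

\subsection{Linear dynamics on the torus}\label{sec-lin}

Let $\R^d=E^s\oplus E^u$ be the hyperbolic splitting of $A$. Fix
$\lambda\in(0,1)$ such that $A^j|_{E^s}$ and $A^{-j}|_{E^u}$ have norm at most
$C\lambda^j$ for $j\geqslant0$. For $x\in\T^d$, put $\cL^s(x)=x+E^s$ and
$\cL^u(x)=x+E^u$, as subsets of $\T^d$.

These leaves are dense. Indeed, given $z\in\T^d$, lift $A^{-j}z$ to a vector
$v^s+v^u$ in the unit cube; then $z$ is within $C\lambda^j$ of
$A^jv^u\in\cL^u(0)$. The stable case is symmetric. Also, splitting a lift of
$q-p$ along $E^s\oplus E^u$ shows that
\[
  \cH=\cL^u(p)\cap\cL^s(q)\neq\varnothing.
\]

\subsection{Analysis along the fibers}

Consider a long base orbit that starts near $x\in\cL^s(p)$, passes by $p$, and
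ends near $p+u\in\cL^u(p)$. Along it, the fiber map has the following
asymptotic form.

\begin{prop}\label{prop-limit}
Let $F$ be a Kan-type diffeomorphism and $x\in\cL^s(p)$. There is a strictly
increasing function $h:(0,1)\to(0,\infty)$ with the following property. If
$k_n\to\infty$, $u_n\to u$ in $E^u$, and $x_n=x+A^{-k_n}u_n$, then for every
$t\in(0,1)$,
\[
  \alpha^{-k_n}\phi_{x_n}^{k_n}(t)\to\rho(u)\,h(t),
  \quad\text{where}\quad
  \rho(u)=\prod_{j\geqslant1}\frac{\phi_{p+A^{-j}u}'(0)}{\alpha}\in(0,\infty).
\]
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop-limit}]
Fix $t$, abbreviate $k=k_n$, and write $x=p+v$ with $v\in E^s$. For
$\tau\in[0,t]$ and $0\leqslant j\leqslant k$, let
\[
  z_j=F^j(x_n,\tau)=\big(p+A^jv+A^{j-k}u_n,\ \tau_j\big).
\]
The constants below do not depend on $n$, $j$ or $\tau$. In the base,
\begin{equation}\label{eq-base}
  \dist(A^jx_n,p)\leqslant C(\lambda^j+\lambda^{k-j}).
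\end{equation}

We first check that the heights $\tau_j$ decay exponentially. Define $\psi$ by
\[
  \frac{\phi_y(s)}{1-\phi_y(s)}=e^{\psi(y,s)}\,\frac{s}{1-s}.
\]
The quotients $\phi_y(s)/s$ and $(1-\phi_y(s))/(1-s)$ are the averages of
$\phi_y'$ over $[0,s]$ and $[s,1]$. So they extend to positive $C^1$ functions
on $M$, and $\psi$ extends to a Lipschitz function on $M$. Since $\phi_p$ is
an NS-map, $\psi(p,\cdot)$ is negative on $(0,1)$, and so are its end values
$\ln\phi_p'(0)$ and $-\ln\phi_p'(1)$. Thus
$\psi(y,s)\leqslant-\kappa+C\dist(y,p)$ on $M$ for some $\kappa>0$, and
\eqref{eq-base} gives
\begin{equation}\label{eq-height}
  \tau_j\leqslant\frac{\tau_j}{1-\tau_j}
  \leqslant\frac{t}{1-t}\exp\Big(-\kappa j+C\sum_{i=0}^{j-1}\dist(A^ix_n,p)\Big)
  \leqslant Ce^{-\kappa j}.
\end{equation}

Now put $g(y,s)=\ln(\phi_y'(s)/\alpha)$. By the chain rule,
\begin{equation}\label{eq-chain}
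  \ln\big(\alpha^{-k}(\phi_{x_n}^k)'(\tau)\big)
  =\sum_{0\leqslant j<k/2}g(z_j)+\sum_{1\leqslant j\leqslant k/2}g(z_{k-j}).
\end{equation}
The function $g$ is Lipschitz and vanishes at $(p,0)$. By \eqref{eq-base} and
\eqref{eq-height}, the $j$-th term of either sum has modulus at most
$C\theta^j$, where $\theta=\max\{\lambda,e^{-\kappa}\}<1$. For fixed $j$, as
$n\to\infty$,
\[
  z_j\to F^j(x,\tau)\quad\text{and}\quad z_{k-j}\to(p+A^{-j}u,0).
\]
Hence \eqref{eq-chain} is bounded uniformly in $n$ and $\tau$, and by
dominated convergence it tends to
\[
  \sum_{j\geqslant0}g(F^j(x,\tau))+\sum_{j\geqslant1}g(p+A^{-j}u,0).
\]
Both series converge absolutely. The second is $\ln\rho(u)$; call the first
$G(\tau)$. Exponentiating and integrating over $\tau\in[0,t]$, we obtain the
assertion with $h(t)=\int_0^te^{G(\tau)}\,d\tau$. This function is positive and
strictly increasing, and it depends only on $F$ and $x$.
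\end{proof}

\section{Kan-type transitivity}\label{sec-trans}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Let $U,V\subseteq M$ be nonempty open sets. The argument has three steps, and
only the last one uses the irrationality assumption.

\medskip\noindent
\textbf{Step 1. An explicit orbit in the base.}

Since the leaves are dense, there are $x=p+v^s$, $y=q+v^u$, $0<a<b<1$ and
$0<t<1$ with
\[
  \{x\}\times[a,b]\subseteq U\quad\text{and}\quad(y,t)\in V.
\]
Take any $r=p+w^u=q+w^s$ in $\cH$. Here $v^s,w^s\in E^s$ and $v^u,w^u\in E^u$.
Given integers $k_n,l_n\to\infty$, set
\[
  r_n=r+A^{k_n}v^s+A^{-l_n}v^u.
\]
Then
\begin{align*}
  x_n&:=A^{-k_n}r_n=x+A^{-k_n}(w^u+A^{-l_n}v^u)\to x,\\
  y_n&:=A^{l_n}r_n=y+A^{l_n}(w^s+A^{k_n}v^s)\to y.
\end{align*}
So for large $n$ we have $\{x_n\}\times[a,b]\subseteq U$ and $(y_n,t)\in V$.
Their images
\[
  F^{k_n}\big(\{x_n\}\times[a,b]\big)=\{r_n\}\times[a_n,b_n]
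  \quad\text{and}\quad F^{-l_n}(y_n,t)=(r_n,t_n)
\]
lie in the same fiber. Therefore $F^{k_n+l_n}(U)$ meets $V$ as soon as
$a_n<t_n<b_n$.

\medskip\noindent
\textbf{Step 2. Comparison of the heights.}

Apply Proposition~\ref{prop-limit} to $F$ and $x$, with
$u_n=w^u+A^{-l_n}v^u\to w^u$. Apply it also to $F^{-1}$ and $y$, with
$u_n=w^s+A^{k_n}v^s\to w^s$. Marking the data of $F^{-1}$ by a tilde, we get
\[
  \alpha^{-k_n}a_n\to\rho\,h(a),\qquad
  \alpha^{-k_n}b_n\to\rho\,h(b),\qquad
  \beta^{l_n}t_n\to\tilde\rho\,\tilde h(t),
\]
where $\rho=\rho(w^u)$ and $\tilde\rho=\tilde\rho(w^s)$ depend only on $r$.
Since $h(a)<h(b)$, the interval
\[
  \Omega=\big(\tilde h(t)/h(b),\ \tilde h(t)/h(a)\big)\subseteq(0,\infty)
\]
is nonempty. It depends neither on $r$ nor on $k_n,l_n$. Suppose that
\begin{equation}\label{eq-crit}
  \alpha^{k_n}\beta^{l_n}\to\eta
  \quad\text{with}\quad \eta\,\rho/\tilde\rho\in\Omega.
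\end{equation}
Then
\[
  \lim_{n\to\infty}\frac{a_n}{t_n}=\frac{\eta\rho\,h(a)}{\tilde\rho\,\tilde h(t)}
  <1<\frac{\eta\rho\,h(b)}{\tilde\rho\,\tilde h(t)}=\lim_{n\to\infty}\frac{b_n}{t_n}.
\]
By Step 1, condition \eqref{eq-crit} thus implies that
$F^{k_n+l_n}(U)\cap V\neq\varnothing$ for all large $n$.

\medskip\noindent
\textbf{Step 3. Choice of the times.}

Pick $\eta>0$ with $\eta\rho/\tilde\rho\in\Omega$. The rotation of
$\R/(\ln\beta)\Z$ by $\ln\alpha$ is irrational, so its forward orbits are
dense. Hence there are integers $k_n\to\infty$ and $l_n$ with
$k_n\ln\alpha+l_n\ln\beta\to\ln\eta$. Since $\ln\alpha<0<\ln\beta$, also
$l_n\to\infty$. So \eqref{eq-crit} holds, and Theorem~\ref{thm-A} is proved.
\end{proof}

\section{Kan-type mixing}\label{sec-mix}

When the total time $k_n+l_n$ is prescribed, we can no longer choose $\eta$
freely in \eqref{eq-crit}. We choose $r$ instead. Put
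$\varphi(z)=\ln\phi_z'(0)$. The product formula of
Proposition~\ref{prop-limit}, for $F$ and for $F^{-1}$, gives
$\rho/\tilde\rho=e^{\Delta(r)}$, where
\[
  \Delta(r)=\sum_{j<0}\big(\varphi(A^jr)-\ln\alpha\big)
  +\sum_{j\geqslant0}\big(\varphi(A^jr)-\ln\beta\big),\qquad r\in\cH.
\]

The idea of replacing irrationality by a supply of other orbits comes from
\cite{GS19}, and the next lemma is a heteroclinic counterpart of the density
of periodic Birkhoff sums in \cite{GSX}. The sums $D_\xi$ in its proof are
differences of the usual stable and unstable holonomy sums of a cocycle (see
\cite{KK96}), and the subgroup argument is in the spirit of Brin \cite{Br75}.
No result of these papers is used.

\begin{lem}\label{lem-dense}
For every Kan-type diffeomorphism, $\Delta(\cH)$ is dense in $\R$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem-dense}]
The set $\cH$ is a coset of the group $\Lambda=\cL^s(0)\cap\cL^u(0)$, and both
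are invariant under $A^{\pm1}$. The group $\Lambda$ is dense in $\T^d$.
Indeed, for any $z$ there are arbitrarily small vectors $v,w$ with
$z+v\in\cL^u(0)$ and $z+w\in\cL^s(0)$, and their components satisfy
$z+v^s+w^u\in\Lambda$. For $\xi\in\Lambda$, define
\[
  D_\xi(z)=\sum_{j\in\Z}\big(\varphi(A^j(z+\xi))-\varphi(A^jz)\big),
  \qquad z\in\T^d.
\]
The series converges uniformly, because
$\dist(A^j\xi,0)\leqslant C\lambda^{|j|}$, and each term has zero Lebesgue
integral. So $D_\xi$ is continuous with zero integral. With
$\delta=\ln\beta-\ln\alpha>0$, the definitions give
\begin{equation}\label{eq-Delta}
  \Delta(Ar)=\Delta(r)+\delta
  \quad\text{and}\quad
  \Delta(r+\xi)=\Delta(r)+D_\xi(r).
\end{equation}

Let $K$ be the closure of $\Delta(\cH)$, and let
$S=\{\sigma\in\R:K+\sigma\subseteq K\}$. The set $S$ is closed, is stable under
addition, and contains $\delta\Z$ by \eqref{eq-Delta}. It is therefore a
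group, since $-\sigma$ is a limit of nonnegative multiples of $\sigma$ modulo
$\delta$. It suffices to show that $S$ contains a nondegenerate interval, for
then $S=\R$ and $K=\R$.

Let $\xi\in\Lambda$. For every $r\in\cH$, as $n\to\infty$,
\[
  \Delta(r+A^n\xi)=\Delta(r)+D_\xi(A^{-n}r)\to\Delta(r)+D_\xi(p).
\]
Thus $D_\xi(p)\in S$ for all $\xi\in\Lambda$. Consequently
\[
  D_\xi(p+\zeta)=D_{\xi+\zeta}(p)-D_\zeta(p)\in S
  \quad\text{for all }\xi,\zeta\in\Lambda,
\]
and $D_\xi(\T^d)\subseteq S$ because $p+\Lambda$ is dense. Finally, take
$r\in\cH$ and $\xi=Ar-r\in\Lambda$. By \eqref{eq-Delta}, $D_\xi(r)=\delta$.
As $D_\xi$ has zero integral and $\T^d$ is connected, we conclude that
$[0,\delta]\subseteq D_\xi(\T^d)\subseteq S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-B}]
Suppose that $F^{m_n}(U)\cap V=\varnothing$ for some nonempty open sets $U,V$
and some $m_n\to\infty$. Let $\Omega$ be the interval given by Steps 1 and 2
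of Section~\ref{sec-trans}. With $\delta=\ln\beta-\ln\alpha$ as above, put
\[
  k_n=\lfloor m_n(\ln\beta)/\delta\rfloor\quad\text{and}\quad l_n=m_n-k_n.
\]
Both tend to infinity, since $0<\ln\beta<\delta$, and
\[
  k_n\ln\alpha+l_n\ln\beta=m_n\ln\beta-k_n\delta\in[0,\delta).
\]
Along a subsequence, $\alpha^{k_n}\beta^{l_n}$ converges to some $\eta>0$. By
Lemma~\ref{lem-dense}, there is $r\in\cH$ with $\eta e^{\Delta(r)}\in\Omega$.
This is condition \eqref{eq-crit}. So $F^{m_n}(U)$ meets $V$ for all large $n$
in the subsequence, a contradiction.
\end{proof}

\begin{rmk}
It is noted in \cite{Xia23} that the base map may be any Anosov diffeomorphism
of $\T^d$. The same holds for Theorems~\ref{thm-A} and~\ref{thm-B}. Such a map
is topologically conjugate to a hyperbolic automorphism \cite{Ma74}, and the
conjugacy and its inverse are H\"older continuous
\cite[Theorem 19.1.2]{KH95}. After this change of the base coordinate, the
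functions $\psi$, $g$ and $\varphi$, for $F$ and for $F^{-1}$, are H\"older of
some exponent $\gamma>0$. The proofs then go through with the distances in
the Lipschitz bounds raised to the power $\gamma$.
\end{rmk}

\end{document}
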